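\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\C}{\mathbb C}
\newcommand{\da}{\dagger}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\kb}[1]{\ket{#1}\bra{#1}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{Realization of Quantum Measurements on\\ State Spaces of Unknown Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

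\begin{document}
\maketitle

\begin{abstract}
Ozawa's realization theorem says that an instrument arises from a measuring interaction if and only if it is completely positive, provided that the state space of the measured system is given. We determine what is realizable when the state space is not given. A family of Davies--Lewis instruments on a $d$-level system, containing a fixed finite set of ordinary operations, is used $N$ times in succession. We ask for the least dimension of any quantum system that reproduces the outcome statistics within a fixed error $0<\ep<1$. For large $N$ there are exactly three possibilities. The dimension is $d$ if all the instruments are completely positive. It is $2d$ if they are all decomposable but not all completely positive. In every other case it lies between $N^{(d-1)/32-o(1)}$ and $(4dN/\ep)^{d-1}$. The experiments that prove the lower bounds act on a single system and use neither an entangled ancilla nor a trusted apparatus.
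\end{abstract}

\section{Introduction}

A physical theory assigns a state space to each system, but an experiment records only which apparatuses were used and what they indicated. It is therefore natural to ask how much of a theorem about realizable measurements survives when the state space is withheld.

Davies and Lewis \cite{DL70} described a general measurement by an instrument, a family of positive maps whose sum preserves the trace. Ozawa \cite{Oza84} proved that an instrument comes from a unitary interaction with a probe exactly when its maps are completely positive. In his axiomatic account of the finite dimensional theory \cite{Oza21}, a mixing law for successive measurements gives the Davies--Lewis instruments, an extendability axiom gives complete positivity, and the realization theorem shows that no further condition is needed. The transposition serves there as an example of an operation that no apparatus realizes.

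This conclusion depends on identifying the Hilbert space of the instrument with that of the actual system. McKague, Mosca, and Gisin \cite{MMG09} and Casanova et al.\ \cite{Cas11} observed that complex conjugation can be carried out on a state encoded with one more qubit. An observer who sees only outcomes cannot distinguish such a device from a transposition. One may then wonder whether a large enough hidden system imitates every Davies--Lewis instrument.

Questions of this kind belong to the completely positive realization problem of Monr\`as and Winter \cite{MW16}. They showed that a process generated by a finite quantum system has an invariant cone with a semidefinite representation. Fanizza, Lumbreras, and Winter \cite{FLW24} used this condition to construct processes of finite rank that no finite quantum system generates. The condition says nothing about Davies--Lewis instruments, since all of them preserve the positive semidefinite cone itself.

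Another obstruction comes from convex algebraic geometry. Scheiderer \cite{Sch18} found that a semidefinite representation forces certain polynomials to be sums of squares. By this method Fawzi \cite{Faw21} proved that the cone of positive maps on $d\times d$ matrices has no semidefinite representation for $d\ge3$. His proof uses particular maps, because a Hermitian form that is not a sum of squares need not keep this property when it is dehomogenized. It also concerns exact representations only.

In this paper we solve the realization problem for every family of Davies--Lewis instruments that is used together with a fixed finite set of ordinary operations. A hidden system of bounded dimension suffices if and only if every operation is decomposable, and a dimension less than $2d$ suffices if and only if every operation is completely positive. For a family containing an indecomposable operation, the number of qubits needed for $N$ steps is asymptotically $(d-1)\log_2N$, up to a factor of at most $32$. The hidden system may implement all the operations, including the ordinary ones, in any way it likes. The result is stated as Theorem~\ref{th:main}.

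Several ideas in the proof are borrowed. Magnifying a neighborhood of a point of smoothness until a sum of squares appears is the method of \cite{Sch18,Faw21}. To obtain smoothness with explicit bounds, we combine random factorizations of a group element \cite{Kil88}, complex interpolation as used in recoverability inequalities \cite{Wil15,JRSWW18,FHSW22}, and the eigenvalue multiplicity argument for quasirandom groups \cite{Gow08}. Long sequences of operations were used earlier to bound classical memory by Galv\~ao and Hardy \cite{GH03}, and to bound quantum memory through entropy by Nayak \cite{Nay99}. We overcome the difficulty with dehomogenization by magnifying twice on each side of the operation under test.

\section{Instruments and models}\label{se:def}

All Hilbert spaces of physical systems are finite dimensional. Inner products are linear in the second variable, $\cL(\cH)$ is the space of operators on $\cH$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. We write $(\Ad M)\rho=M\rho M^\da$, and $T^*$ for the dual of a map $T$. We fix a space $\cH$ of dimension $d\ge2$ with an orthonormal basis $e_0,\dots,e_{d-1}$. Complex conjugation $\psi\mapsto\bar\psi$ and the transposition $\Theta$ refer to this basis, so that $\Theta\kb\psi=\kb{\bar\psi}$.

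A \emph{Davies--Lewis (DL) instrument} is a finite family of positive maps $\cI(x)$ on $\cL(\cH)$, called its \emph{operations}, whose sum preserves the trace. It is \emph{completely positive (CP)} if its operations are. It is \emph{decomposable} if each operation has the form $\Phi_++\Phi_-\Theta$ with $\Phi_\pm$ CP. A \emph{channel} is a trace-preserving CP map.

The following CP instruments will be called the \emph{reference instruments}.
\medskip

(i) \textbf{Gates:} the channels $\Ad U$, where $U$ runs over a fixed finite subset of $\SU(d)$ that contains $I$, is closed under inverses, and generates a dense subgroup.

(ii) \textbf{Filters:} the instruments with operations $\Ad Z$ (success) and $\Ad\sqrt{I-Z^2}$ (failure), where $Z$ is one of
\[
Z_0=\mathrm{diag}(1,0,\dots,0),\quad
Z_1=\mathrm{diag}(\tfrac12,1,\dots,1),\quad
Z_2=\mathrm{diag}(1,\tfrac12,\dots,\tfrac12).
\]

(iii) \textbf{Reset:} the channel $\rho\mapsto\Tr[\rho]\kb{e_0}$.
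\medskip

A \emph{scheme} consists of a state $\rho$ on $\cH$ and a family $\{\cI_a\}$ of DL instruments, finite or infinite, that contains the reference instruments. For the settings $a_1,\dots,a_n$ it assigns to the outcomes $x_1,\dots,x_n$ the probability
\begin{equation}\label{eq:wigner}
\Tr[\cI_{a_n}(x_n)\cdots\cI_{a_1}(x_1)\rho].
\end{equation}

A \emph{model of dimension $D$} consists of a Hilbert space $\cK$ of dimension $D$, a state $\sigma$ on $\cK$, and CP instruments $\{\cJ_a\}$ on $\cK$ with the same settings and outcomes. It assigns probabilities by the same formula. No relation between $\cK$ and $\cH$ is assumed. By Ozawa's realization theorem \cite{Oza84,Oza21}, the CP instruments on $\cK$ are exactly those obtained by coupling $\cK$ unitarily to a fresh probe and measuring the probe. A model is thus an arbitrary quantum device that retains a $D$-level system between uses.

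An \emph{experiment of length $N$} chooses at most $N$ settings in succession, possibly at random and depending on earlier outcomes, and then accepts or rejects. The \emph{$N$-step error} of a model is the supremum, over these experiments, of the difference between the acceptance probabilities in the model and in the scheme. We denote by $D(N,\ep)$ the least dimension of a model with $N$-step error at most $\ep$. The model may depend on $N$ and $\ep$.

\section{Construction of models}

In this section we obtain the upper bounds on $D(N,\ep)$. Both constructions adapt known ones.

\subsection{Decomposable instruments}

As in \cite{MMG09,Cas11}, we record in an extra qubit whether the state has been transposed. For an operator $\sigma$ on $\cK=\cH\oplus\cH$ with diagonal blocks $\sigma_+,\sigma_-$, put $\pi\sigma=\sigma_++\Theta\sigma_-$. To an operation $\cI_a(x)=\Phi_++\Phi_-\Theta$ associate
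\[
\cJ_a(x)\sigma=(\Phi_+\sigma_++\Phi_-\sigma_-)\oplus
(\Theta\Phi_-\Theta\sigma_++\Theta\Phi_+\Theta\sigma_-).
\]
This map is CP because $\Theta\Phi_\pm\Theta$ are CP, and it satisfies $\pi\cJ_a(x)=\cI_a(x)\pi$. Since $\pi$ preserves the trace, each $\cJ_a$ is an instrument, and the initial state $\rho\oplus0$ gives the probabilities \eqref{eq:wigner}.

\subsection{Arbitrary instruments}

Here we use the polytope approximation of the state space from \cite{AS17}. Let $0<s<1$ and $\delta^2=s/d$. Choose a maximal $\delta$-separated set $\cN$ of pure states for the metric $(1-|\ip\psi\phi|^2)^{1/2}$. A ball of radius $\delta/2$ has invariant measure $(\delta/2)^{2(d-1)}$, so $|\cN|\le(4d/s)^{d-1}$.

Let $A$ be self-adjoint and traceless, with largest eigenvalue $\lambda$. Its other eigenvalues are at least $-(d-1)\lambda$. A point $\psi\in\cN$ within $\delta$ of a top eigenvector therefore satisfies
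\[
\ip\psi{A\psi}\ge(1-\delta^2)\lambda-\delta^2(d-1)\lambda=(1-s)\lambda .
\]
By the separation theorem, $\Lambda\omega=(1-s)\omega+s\Tr[\omega]I/d$ is a nonnegative combination of the states in $\cN$ for every $\omega\ge0$.

Expand $\Lambda\rho$ and each $\Lambda\cI_a(x)\kb\psi$, $\psi\in\cN$, in this way. The coefficients are the initial and transition probabilities of a classical device with state set $\cN$, which is a model of dimension $|\cN|$. It reproduces the modified scheme in which the state is replaced by $I/d$ with probability $s$ before each step. Its $N$-step error is at most $Ns$. Taking $s=\ep/N$, we obtain the second part of the following theorem.

\begin{Theorem}[Upper bounds]\label{th:upper}
If all instruments of a scheme are decomposable, a single model of dimension $2d$ has zero error for every $N$. For every scheme and $0<\ep<1$, we have $D(N,\ep)\le(4dN/\ep)^{d-1}$.
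\end{Theorem}

\section{Statistical properties of models}

In this section we design an experiment whose success probability, in every model of moderate dimension, is close to a sum of squares of polynomials in its parameters. This will hold whether or not the model resembles the scheme. We then show that the scheme predicts a sum of squares only if the operation under test is decomposable.

\subsection{Bures distance and sums of squares}

The \emph{Bures distance} $\beta(A,B)$ of two positive operators is the minimum of $\|a-b\|_2$ over factorizations $A=aa^\da$, $B=bb^\da$. We use the following standard properties \cite{Uhl76}. It is a metric, its square is jointly convex, and it does not increase under trace-nonincreasing CP maps. Moreover $\beta(cA,cB)=\sqrt c\,\beta(A,B)$ for $c\ge0$, and
\[
\bigl|\sqrt{\Tr A}-\sqrt{\Tr B}\bigr|\le\beta(A,B)\le\|A-B\|_1^{1/2}.
\]

Let $W=e_0^\perp\cong\C^{d-1}$ and let $W_1$ be its closed unit ball. A \emph{polynomial} in $w\in W$ always means a polynomial in the real and imaginary parts of the coordinates, with complex coefficients. An operator-valued function of $\mathbf w=(w_1,\dots,w_k)\in W^k$ is a \emph{sum of squares of order $m$} if it is a finite sum
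\[
S(\mathbf w)=\sum_i\kb{q_i(\mathbf w)},
\]
where the $q_i$ are vector-valued polynomials of degree at most $m$ in each $w_j$. The scalar case is included.

Let the coordinates of a vector $\mu(\mathbf w)$ be a real orthonormal basis of the scalar polynomials with these degree bounds, for the uniform distribution on $W_1^k$. The sums of squares of order $m$ are exactly the functions
\begin{equation}\label{eq:gram}
S(\mathbf w)=(\bra{\mu(\mathbf w)}\otimes I)\,G\,(\ket{\mu(\mathbf w)}\otimes I),\qquad G\ge0,
\end{equation}
and $\Tr G$ is the mean of $\Tr S$ over $W_1^k$. Hence they form a closed convex cone that is preserved by CP maps, and every sequence in it that is bounded on $W_1^k$ has a convergent subsequence.

\subsection{Random factorizations}

We first show that a small quantum memory, given a unitary as a product of many random factors, retains it only as a slowly varying function. Integrals are taken with respect to the Haar probability measure on $\SU(d)$.

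Let $\omega$ be a state on a space of dimension $D'$. For $1\le n\le L+1$, let $T_{n,V}$ be channels on that space depending measurably on $V\in\SU(d)$. Define
\begin{equation}\label{eq:An}
A_1(U)=T_{1,U}\omega,\qquad
A_{n+1}(U)=\int T_{n+1,V}A_n(V^{-1}U)\,dV .
\end{equation}
Thus $A_n(U)$ is the mean state after $n$ random factors with product $U$. Put $\sigma_n=\int A_n(U)\,dU$. The Holevo quantities
\[
\chi_n=\int\Tr[A_n(U)(\log A_n(U)-\log\sigma_n)]\,dU
\]
lie in $[0,\log D']$. Assume for the moment that all $A_n(U)$ are bounded below by a positive multiple of $I$.

Fix $n\le L$ and write $T_V=T_{n+1,V}$. The function
\[
f(z)=\iint\Tr\Bigl[A_n(V^{-1}U)^{1-z}\,\sigma_n^z\,
T_V^*\bigl(\sigma_{n+1}^{-z}A_{n+1}(U)^z\bigr)\Bigr]\,dU\,dV
\]
is entire and is bounded on the strip $0\le\re z\le\frac12$. We have $f(0)=1$, and differentiation together with \eqref{eq:An} gives $f'(0)=\chi_{n+1}-\chi_n$. On $\re z=0$ the first factor in the trace has trace norm one and the others are contractions, so $|f|\le1$ there.

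For $z=\frac12+it$, put
\[
a(U)=A_n(U)^z,\qquad a'(U)=A_{n+1}(U)^z,\qquad
\Gamma_VY=\sigma_n^zT_V^*(\sigma_{n+1}^{-z}Y).
\]
Then $aa^\da=A_n$ and $a^\da=A_n^{1-z}$. With $X=\sigma_{n+1}^{-z}Y$, the Kadison--Schwarz inequality and $\int T_V\sigma_n\,dV=\sigma_{n+1}$ give
\[
\int\|\Gamma_VY\|_2^2\,dV\le\int\Tr[\sigma_nT_V^*(XX^\da)]\,dV
=\Tr[\sigma_{n+1}XX^\da]=\|Y\|_2^2 .
\]
Consequently
\[
e(t):=\iint\|a(V^{-1}U)-\Gamma_Va'(U)\|_2^2\,dU\,dV\le2-2\re f(\tfrac12+it).
\]
Let $e_*=\inf_te(t)$. The bounded harmonic function $1-\re f(z)-e_*\re z$ is nonnegative on both edges of the strip, hence throughout the strip, and it vanishes at $0$. Its derivative at $0$ in the positive real direction is therefore nonnegative. This says that
\begin{equation}\label{eq:deficit}
\inf_te(t)\le\chi_n-\chi_{n+1}.
\end{equation}

Next regard $a(V^{-1}U)$ and $\Gamma_Va'(U)$ as the kernels of operators $\mathbf A$ and $\mathbf B$, which map scalar $L^2$ functions of $U$ to operator-valued $L^2$ functions of $V$. Then $\|\mathbf A-\mathbf B\|_2^2=e(t)$. The operator $\mathbf B$ factors through the space of $D'\times D'$ matrices, so its rank is at most $D'^2$. The operator $\mathbf A$ intertwines left translations.

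Let $\Pi$ be the projection of $L^2(\SU(d))$ onto the closed span of the matrix coefficients of irreducible representations of dimension at least $2D'^2$. Each eigenspace of $\Pi\mathbf A^\da\mathbf A\Pi$ for a nonzero eigenvalue is a left invariant subspace of the range of $\Pi$, so it has dimension at least $2D'^2$. Thus $\|\mathbf A\Pi\|^2\le\|\mathbf A\Pi\|_2^2/(2D'^2)$. The Eckart--Young theorem on approximation by operators of low rank now gives
\begin{equation}\label{eq:rank}
e(t)\ge\|\mathbf A\Pi-\mathbf B\Pi\|_2^2
\ge\|\mathbf A\Pi\|_2^2-D'^2\|\mathbf A\Pi\|^2
\ge\frac12\int\|(\Pi a)(U)\|_2^2\,dU .
\end{equation}
Here $\Pi$ acts on $a$ entry by entry. We used that $\mathbf A\Pi$ has the kernel $(\Pi a)(V^{-1}U)$, since $\Pi$ commutes with translations and with complex conjugation.

Call an operator-valued function $b$ \emph{slow} if $\Pi b=0$ and $\int\|b(U)\|_2^2\,dU\le1$. The function $a-\Pi a$ is slow. The slow functions form a compact set, because $\SU(d)$ has finitely many irreducible representations of dimension less than $2D'^2$. By \eqref{eq:deficit} and \eqref{eq:rank}, some slow $b_n$ satisfies
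\[
\int\beta\bigl(A_n(U),b_n(U)b_n(U)^\da\bigr)^2\,dU\le2(\chi_n-\chi_{n+1}).
\]
The right side telescopes when summed over $n$. To remove the lower bound assumed on $A_n$, mix every $T_{n,V}$ with the completely depolarizing channel, let the weight of the latter tend to zero, and use compactness again. We have proved the following.

\begin{Theorem}[Smoothing]\label{th:smooth}
For the states \eqref{eq:An} there are slow functions $b_1,\dots,b_L$ such that
\[
\frac1L\sum_{n=1}^L\int\beta\bigl(A_n(U),b_n(U)b_n(U)^\da\bigr)^2\,dU\le\frac{2\log D'}{L}.
\]
\end{Theorem}

\subsection{Translations}

For $w\in W$ put
\[
X(w)=\ket w\bra{e_0}-\ket{e_0}\bra w,\qquad t(w)=I+\ket w\bra{e_0}.
\]
We call $t(w)$ a \emph{translation}. Its inverse is $t(-w)$. Let $\eta=2^{-r}$ with $r\ge1$. Since $Z_1^rZ_2^r=\eta I$ and $Z_1^rX(w)Z_2^r=\ket w\bra{e_0}-\eta^2\ket{e_0}\bra w$, we have, uniformly on $W_1$,
\begin{equation}\label{eq:zoom}
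Z_1^r\,e^{\eta X(w)}Z_2^r=\eta\,t(w)+O(\eta^2).
\end{equation}
The filters thus magnify a small rotation into a translation.

By the Solovay--Kitaev theorem \cite{DN06}, every element of $\SU(d)$ is within operator norm distance $\zeta$ of a product of $O(\log^4(1/\zeta))$ gates. Given $L\ge1$, take $\zeta=\eta^2/(L+1)$ and pad these words with identity gates to a common length. To \emph{apply $V$} will mean to apply the lexicographically first such word for $V$. This choice is measurable in $V$.

The \emph{forward block} with parameter $w\in W_1$ is the following procedure.
\medskip

(i) Apply the filter $Z_2$ $r$ times.

(ii) Choose $n$ uniformly from $\{1,\dots,L\}$ and choose independent Haar random $U,V_2,\dots,V_n$. Determine $V_1$ by $V_n\cdots V_1=Ue^{\eta X(w)}$. Put $V_{n+1}=U^{-1}$, and $V_j=I$ for $j>n+1$. Apply $V_1,\dots,V_{L+1}$ in this order.

(iii) Apply the filter $Z_1$ $r$ times.
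\medskip

The block \emph{succeeds} if all its filters succeed. The \emph{backward block} is obtained by exchanging $Z_1$ with $Z_2$ and replacing $w$ by $-w$. By \eqref{eq:zoom} and its adjoint, in the scheme the two blocks act upon success as
\begin{equation}\label{eq:ideal}
\eta^2\bigl(\Ad t(w)+O(\eta)\bigr)\quad\text{and}\quad
\eta^2\bigl(\Ad t(w)^\da+O(\eta)\bigr),
\end{equation}
whatever the random choices were.

Now consider an arbitrary model on $\cK$. Let $\cB_w$ be the CP map by which either block acts upon success, averaged over the random choices. Let $\omega$ be a positive operator of trace at most one on $\cR\otimes\cK$, where $\cR$ is an auxiliary space, and put $D'=\dim(\cR\otimes\cK)$. We shall approximate $(\id\otimes\cB_w)\omega$ by a sum of squares.

We need a bound on the derivatives of slow functions. Take an irreducible representation with highest weight $\lambda_1\ge\dots\ge\lambda_d$. Some gap $\lambda_k-\lambda_{k+1}$ is at least $(\lambda_1-\lambda_d)/(d-1)$. In Weyl's dimension formula
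\[
\prod_{i<j}\Bigl(1+\frac{\lambda_i-\lambda_j}{j-i}\Bigr),
\]
all factors are at least one. There are at least $d-1$ factors with $i\le k<j$, and each of them exceeds $(\lambda_1-\lambda_d)/(d-1)^2$. If the dimension is less than $2D'^2$, it follows that
\[
\lambda_1-\lambda_d\le\ell:=(d-1)^2(2D'^2)^{1/(d-1)} .
\]
The nonzero eigenvalues of $X(w)$ are $\pm i\|w\|$, each of multiplicity one. So $X(w)$ acts in this representation with norm at most $\ell\|w\|$.

The right translation $b(U)\mapsto b(Ue^{\eta X(w)})$ on the kernel of $\Pi$ is therefore the exponential of a skew-adjoint operator that is real linear in $w$ and has norm at most $\eta\ell\|w\|$. Truncating the exponential series gives, for each slow $b$, polynomials $b_U(w)$ of degree at most $m$ with
\begin{equation}\label{eq:taylor}
\int\|b(Ue^{\eta X(w)})-b_U(w)\|_2^2\,dU\le(\eta\ell)^{2m+2}\qquad(w\in W_1).
\end{equation}

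Apply Theorem~\ref{th:smooth} to the normalized state after stage (i), with $T_{n,V}$ the channel on $\cR\otimes\cK$ that results from applying $V$. (If stage (i) never succeeds there is nothing to prove.) Given $n$ and $U$, the mean state after $V_n$ is $A_n(Ue^{\eta X(w)})$. The rest of the block, multiplied by the success probability of stage (i), is a trace-nonincreasing CP map $C_{n,U}$ that does not depend on $w$. Hence
\[
(\id\otimes\cB_w)\omega=\frac1L\sum_{n=1}^L\int C_{n,U}A_n(Ue^{\eta X(w)})\,dU .
\]
Replace $A_n(Ue^{\eta X(w)})$ in this formula by $b_{n,U}(w)b_{n,U}(w)^\da$ and call the result $\Omega(w)$. It is a sum of squares of order $m$. Joint convexity and monotonicity of $\beta^2$, followed by the triangle inequality with Theorem~\ref{th:smooth} and \eqref{eq:taylor}, give the next theorem.

\begin{Theorem}[Polynomial approximation of a block]\label{th:block}
For every model, either block, and every $\omega$ as above, there is a sum of squares $\Omega$ of order $m$ such that
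\[
\beta\bigl((\id\otimes\cB_w)\omega,\Omega(w)\bigr)\le
\sqrt{\frac{2\log D'}{L}}+(\eta\ell)^{m+1}\qquad(w\in W_1).
\]
\end{Theorem}

\subsection{Joint success probabilities}

Let $\Phi=\cI_a(x)$ be an operation of the scheme. Let $P$ be the permutation matrix exchanging $e_0$ and $e_1$. To apply $P$ means to apply a scalar multiple of it that lies in $\SU(d)$. A \emph{round} with parameter $\mathbf w=(w_1,w_2,w_3,w_4)\in W_1^4$ consists of the following steps.
\medskip

(i) Reset, and apply the forward block $w_1$, then $P$, then the forward block $w_2$.

(ii) Use the setting $a$.

(iii) Apply the backward block $w_3$, then $P$, then the backward block $w_4$, then the filter $Z_0$.
\medskip

The round \emph{succeeds} if all filters succeed and step (ii) gives the outcome $x$. Define
\begin{equation}\label{eq:psi}
\psi(u,w)=t(w)Pt(u)e_0 .
\end{equation}
By \eqref{eq:ideal}, the success probability in the scheme is $\eta^8(p_\Phi(\mathbf w)+O(\eta))$, where
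\begin{equation}\label{eq:pPhi}
p_\Phi(\mathbf w)=\ip\phi{\Phi(\kb\psi)\phi},\qquad
\psi=\psi(w_1,w_2),\quad\phi=\psi(w_4,w_3).
\end{equation}
This polynomial has degree at most two in each $w_j$.

In a model of dimension $D$, let $\sigma_k(w_1,\dots,w_k)$ be the unnormalized state upon success through the $k$th block. Suppose that it is within Bures distance $\delta_k$ of a sum of squares $S_k$ of order $m$, uniformly on $W_1^k$. This holds for $k=0$ with $\delta_0=0$. We may assume $\delta_k\le1$, since $S_k=0$ achieves that. Then $\Tr S_k\le4$ on $W_1^k$, so the operator $G$ of \eqref{eq:gram} has trace at most $4$. It acts on $\cR\otimes\cK$, where $\dim\cR$ is bounded in terms of $d$ and $m$.

Apply to $G/4$ the operation that precedes the next block, and use Theorem~\ref{th:block} with the result as $\omega$. Compressing $4\Omega(w_{k+1})$ by $\mu(w_1,\dots,w_k)$ as in \eqref{eq:gram} gives a sum of squares $S_{k+1}$ of order $m$ in $w_1,\dots,w_{k+1}$. Compression multiplies Bures distances by at most $\|\mu\|$, so
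\[
\delta_{k+1}\le\delta_k+2\sup_{W_1^k}\|\mu\|
\left(\sqrt{\frac{2\log D'}{L}}+(\eta\ell)^{m+1}\right),\qquad D'=D\dim\cR .
\]
After four blocks we apply the last filter and take the trace. The conclusion is as follows.

\begin{Theorem}\label{th:round}
Let $p(\mathbf w)$ be the success probability of a round in a model of dimension $D$, started in any state. There is a scalar sum of squares $S$ of order $m$ such that, on $W_1^4$,
\[
\bigl|\sqrt{p(\mathbf w)}-\sqrt{S(\mathbf w)}\bigr|\le
\Delta:=C\left(\sqrt{\frac{\log2D}{L}}+\bigl(\eta D^{2/(d-1)}\bigr)^{m+1}\right),
\]
where $C$ depends only on $d$ and $m$.
\end{Theorem}

\subsection{Decomposability}

One translation produces only the vectors $e_0+u$, whose phase is fixed. Two translations produce a dense subset of $\cH$. Indeed, write $u=(z,u')$ with $z\in\C$ and $u'\in\C^{d-2}$, and put $\tilde u=(1,u')\in\C^{d-1}$. Then
\[
\psi(u,w)=(z,\ \tilde u+zw),
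\]
which takes every value whose first coordinate is nonzero. We now show that this parametrization introduces no new sums of squares.

Let $q(u,w)$ be a polynomial with $|q(u,w)|\le C\|\psi(u,w)\|$ on $W^2$. It grows at most linearly in each variable when the other is fixed, so it is real affine in each variable. Thus
\[
q=q_0(z,u')+\bigl(\lambda_0(u')+z\lambda_1+\bar z\lambda_2\bigr)\cdot w
+\bigl(\nu_0(u')+\bar z\nu_1+z\nu_2\bigr)\cdot\bar w ,
\]
where the dot is the bilinear product, $q_0,\lambda_0,\nu_0$ are real affine, and the other coefficients are constant vectors. Substituting $z=se^{i\theta}$ and $w=y/z$ gives $\psi=(z,\tilde u+y)$ and
\[
q=q_0(z,u')+\frac{e^{-i\theta}\lambda_0(u')\cdot y+e^{i\theta}\nu_0(u')\cdot\bar y}{s}
+\lambda_1\cdot y+\nu_1\cdot\bar y
+e^{-2i\theta}\lambda_2\cdot y+e^{2i\theta}\nu_2\cdot\bar y .
\]
This stays bounded as $s\to0$ for all $\theta,u',y$, so $\lambda_0=\nu_0=0$. For $y=-\tilde u$ it tends to zero for all $\theta$ and $u'$. Since the vectors $\tilde u$ span $\C^{d-1}$, we get $\lambda_2=\nu_2=0$ and $q_0(0,u')=\lambda_1\cdot\tilde u+\nu_1\cdot\bar{\tilde u}$. Therefore
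\[
q=\bigl[q_0(z,u')-q_0(0,u')\bigr]+\lambda_1\cdot(\tilde u+zw)+\nu_1\cdot\overline{(\tilde u+zw)} .
\]
The bracket is a real linear function of $z$ alone, so $q$ is a real linear function of $\psi(u,w)$.

Suppose now that $p_\Phi=\sum_i|q_i|^2$ with polynomials $q_i$ of any degree. In the notation of \eqref{eq:pPhi} we have $|q_i|\le C\|\psi\|\|\phi\|$. By the preceding argument, $q_i$ is a real linear function of $\psi$ when $w_3,w_4$ are fixed, and of $\phi$ when $w_1,w_2$ are fixed. So it is a real bilinear function of $(\psi,\phi)$. By density,
\[
\ip\phi{\Phi(\kb\psi)\phi}=\sum_i|q_i(\psi,\phi)|^2\qquad\text{for all }\psi,\phi\in\cH .
\]

The last step is known; see \cite{Faw21}. Split each $q_i$ into four parts, according to whether they are linear or conjugate linear in $\psi$ and in $\phi$. Averaging over the phases of $\psi$ and $\phi$ leaves the left side unchanged and removes the cross terms on the right. The modulus of each part has the form $|\ip\phi{M\psi}|$ or $|\ip\phi{M\bar\psi}|$. Hence $\Phi$ is a sum of maps $\Ad M$ and $(\Ad M)\Theta$. We record both conclusions.

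\begin{Theorem}\label{th:linear}
{\rm(i)} A polynomial $q(u,w)$ bounded in modulus by a multiple of $\|\psi(u,w)\|$ is a real linear function of $\psi(u,w)$.

{\rm(ii)} If $p_\Phi$ is a sum of squares of any order, then $\Phi$ is decomposable.
\end{Theorem}

\section{Dimensions of models}

In this section we derive the lower bounds. We first treat indecomposable operations, and then determine the structure of models of bounded dimension.

\subsection{Indecomposable operations}

Suppose that the scheme has an indecomposable operation $\Phi$. Let $0<\alpha<1/32$, and consider models of dimension $D\le N^{\alpha(d-1)}$. Fix $\gamma$ and an integer $m\ge1$ with
\[
2\alpha<\gamma<\tfrac1{16},\qquad(\gamma-2\alpha)(2m+2)>8\gamma .
\]
Take $L=\lceil\sqrt N\rceil$ and $\eta=2^{-r}\in(N^{-\gamma}/2,N^{-\gamma}]$. The error in Theorem~\ref{th:round} then satisfies
\begin{equation}\label{eq:small}
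\Delta^2=O\bigl(N^{-1/2}\log N+N^{-(\gamma-2\alpha)(2m+2)}\bigr)=o(\eta^8).
\end{equation}
Constants in this subsection are independent of $N$ and of the model.

By Theorem~\ref{th:linear}, $p_\Phi$ lies outside the closed cone of scalar sums of squares of order $m$. We separate it from that cone in the space of real polynomials of degree at most $2m$ in each $w_j$. Evaluations at points of $W_1^4$ span the dual space. So there are points $\mathbf w_1,\dots,\mathbf w_k\in W_1^4$ and real numbers $c_j^0$ such that
\[
\sum_jc^0_jp_\Phi(\mathbf w_j)<0,\qquad\sum_jc^0_jS(\mathbf w_j)\ge0
\]
for every sum of squares $S$ of order $m$. Put $c_j=c_j^0+\tau|c_j^0|$, with $\tau>0$ so small that $\sum_jc_jp_\Phi(\mathbf w_j)<0$. After multiplying all coefficients by a small positive number, we may assume that
\begin{equation}\label{eq:neg}
|c_j|\le\tfrac12,\qquad\sum_j\frac{c_j}{1-c_j}\,p_\Phi(\mathbf w_j)<0 .
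\end{equation}
For $p$ and $S$ as in Theorem~\ref{th:round} we have $|p-S|\le2\Delta\sqrt p+\Delta^2\le\tau p+(1+\tau^{-1})\Delta^2$. Hence every model, started in any state, obeys
\begin{equation}\label{eq:ineq}
\sum_jc_j\,p(\mathbf w_j)\ge\sum_jc_j^0S(\mathbf w_j)-(1+\tau^{-1})\Delta^2\sum_j|c_j^0|\ge-C\Delta^2 .
\end{equation}

A round has $O(\sqrt N\log^4N)$ steps, so an experiment of length $N$ can contain $M\ge c\sqrt N/\log^4N$ rounds for some $c>0$. In round $i$ choose $j$ uniformly and use the parameter $\mathbf w_j$. Put $Y_i=1-c_j$ if the round succeeds, and $Y_i=1$ otherwise. Conditionally on the earlier rounds the model is in some state, so \eqref{eq:ineq} applies. In the scheme \eqref{eq:neg} applies. For some $\kappa>0$ and all large $N$ we obtain
\[
\mathbb E_{\rm model}[Y_i\mid\text{past}]\le1+C\Delta^2,\qquad
\mathbb E_{\rm scheme}[Y_i^{-1}\mid\text{past}]\le1-\kappa\eta^8 .
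\]

Accept if $Y_1\cdots Y_M\ge\exp(\kappa M\eta^8/2)$. By Markov's inequality the scheme is rejected with probability at most $\exp(-\kappa M\eta^8/2)$. By Markov's inequality and \eqref{eq:small}, for large $N$ the model is accepted with probability at most
\[
\exp(CM\Delta^2-\kappa M\eta^8/2)\le\exp(-\kappa M\eta^8/4).
\]
Since $8\gamma<1/2$, the quantity $M\eta^8$ grows at least as a positive power of $N$. We have reached the following conclusion.

\begin{Theorem}[Strong converse]\label{th:converse}
Suppose that a scheme has an indecomposable operation, and let $0<\alpha<1/32$. There is $c>0$ such that, for all large $N$, every model of dimension at most $N^{\alpha(d-1)}$ has $N$-step error at least $1-\exp(-N^c)$. One experiment, whose settings do not depend on the outcomes, exhibits this error for all such models.
\end{Theorem}

Theorem~\ref{th:smooth} allows the channels to depend on $n$, and every step of the experiment occurs at a fixed time. The proof therefore also covers models whose instruments change from step to step. By averaging, it covers random mixtures of such models. A free clock and an unlimited stored random string are thus of no help.

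\subsection{Exact models}

For the rest of this section the scheme has finitely many instruments. A model is \emph{exact} if it gives the probabilities \eqref{eq:wigner} for every sequence of settings that begins with the reset. Suppose that, for some $D$ and $\ep<1$, models of dimension $D$ with $N$-step error at most $\ep$ exist for arbitrarily large $N$. We claim that an exact model of dimension $D$ exists.

Consider the procedure consisting of the reset and $n$ independent uniformly random settings. The models on $\C^D$ that give the same distribution of settings and outcomes as the scheme form a compact set, and these sets decrease with $n$. It suffices to show that none is empty.

If one is empty, compactness gives $\kappa<1$ such that the two distributions $p,p'$ satisfy $\sum\sqrt{pp'}\le\kappa$ for every model on $\C^D$, whatever its initial state. Repeat the procedure $M$ times. The repetitions are independent in the scheme, while in a model conditioning on earlier repetitions only changes the initial state. The corresponding sum for the whole record is thus at most $\kappa^M$. Since $\min(p,p')\le\sqrt{pp'}$, the total variation distance is at least $1-\kappa^M$. This exceeds $\ep$ for large $M$, a contradiction.

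\subsection{Encoding and decoding}

Fix an exact model on $\cK$, and let $\sigma_0$ be its state after the reset. Let $\cV$ be the real span of $\sigma_0$ and all the operators $\cJ_{a_n}(x_n)\cdots\cJ_{a_1}(x_1)\sigma_0$. The span of their ranges is invariant under every Kraus operator of the model. We replace $\cK$ by this span, so that $\cV$ contains a positive definite operator $\sigma_*$.

Gates followed by the filter $Z_0$ separate the self-adjoint operators on $\cH$. Exactness therefore shows that
\[
\pi\bigl(\cJ_{a_n}(x_n)\cdots\cJ_{a_1}(x_1)\sigma_0\bigr)
=\cI_{a_n}(x_n)\cdots\cI_{a_1}(x_1)\kb{e_0}
\]
gives a well-defined linear map $\pi$ on $\cV$, and that $\pi$ preserves the trace.

A CP map $J$ on $\cL(\cK)$ is a \emph{lift} of a map $\Psi$ on $\cL(\cH)$ if $J\cV\subseteq\cV$ and $\pi J=\Psi\pi$ on $\cV$. Each $\cJ_a(x)$ is a lift of $\cI_a(x)$. Products, nonnegative combinations, and limits of lifts are lifts of the corresponding maps. The identity $\Tr[J\sigma_*]=\Tr[\Psi\pi\sigma_*]$ shows that lifts of a bounded set of maps form a bounded set. In particular, $\Ad U$ has a lift for every unitary $U$.

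Translations have lifts that depend polynomially on $w$. To see this, apply Theorem~\ref{th:block} with $\cR\cong\cK$, a maximally entangled state $\omega$, $m=1$, and $L=\eta^{-3}$. By \eqref{eq:ideal}, for the forward block $\eta^{-2}\cB_w$ is a lift of $\Ad t(w)+O(\eta)$. Its Choi operator $\eta^{-2}(\id\otimes\cB_w)\omega$ is therefore bounded uniformly on $W_1$. It is also within Bures distance $O(\eta^{1/2})$ of a sum of squares of order one.

Letting $\eta\to0$ along a subsequence, we obtain lifts $J_w$ of $\Ad t(w)$ whose Kraus operators are polynomials in $w$. The conditions for a lift are polynomial identities, so they extend from $W_1$ to $W$. The backward block gives similar lifts $J'_w$ of $\Ad t(w)^\da$.

Let $J_P$ be a lift of $\Ad P$. The function $J_wJ_PJ_u\sigma_0$ is a sum of squares $\sum_i\kb{q_i}$ with values in $\cV$, and $\pi$ maps it to $\kb{\psi(u,w)}$. Taking traces gives $\|q_i\|\le\|\psi(u,w)\|$. By Theorem~\ref{th:linear}(i), $q_i=v_{i,+}\psi+v_{i,-}\bar\psi$ for some operators $v_{i,\pm}:\cH\to\cK$. By density, $\sum_i\kb{q_i}$ belongs to $\cV$ and has image $\kb\psi$ for every $\psi\in\cH$. Averaging over the phase of $\psi$, we find that
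\[
E=E_++E_-\Theta,\qquad E_\pm=\sum_i\Ad v_{i,\pm},
\]
maps self-adjoint operators into $\cV$ and satisfies $\pi E=\id$.

Similarly, let $J_{Z_0}$ be a lift of $\Ad Z_0$ and put $B(u,w)=(J_{Z_0}J'_uJ_PJ'_w)^*I$. This is a sum of squares, and
\[
\Tr[B(u,w)\sigma]=\ip\phi{(\pi\sigma)\phi},\qquad\phi=\psi(u,w),\quad\sigma\in\cV .
\]
Taking $\sigma=\sigma_*$ gives $\Tr B(u,w)\le C\|\phi\|^2$. By Theorem~\ref{th:linear}(i), the vectors in this sum of squares have the form $f_{i,+}^\da\phi+f_{i,-}^\da\bar\phi$ with $f_{i,\pm}:\cK\to\cH$. By density and phase averaging again, the map
\[
F=F_++\Theta F_-,\qquad F_\pm=\sum_i\Ad f_{i,\pm},
\]
agrees with $\pi$ on $\cV$. This gives the structure of all exact models.

\begin{Theorem}[Encoding and decoding]\label{th:code}
For every exact model there are decomposable maps $E:\cL(\cH)\to\cL(\cK)$ and $F:\cL(\cK)\to\cL(\cH)$ such that $\Psi=FJE$ whenever $J$ is a lift of $\Psi$. In particular, $FE=\id$ and
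\[
\cI_{a_n}(x_n)\cdots\cI_{a_1}(x_1)=F\cJ_{a_n}(x_n)\cdots\cJ_{a_1}(x_1)E .
\]
\end{Theorem}

\subsection{Complete positivity}

It remains to show that an exact model of dimension less than $2d$ has no room for both a system and its conjugate. We write $f_\pm$ and $v_\pm$ for arbitrary Kraus operators of $F_\pm$ and $E_\pm$.

The identity $FE\kb\psi=\kb\psi$ shows that each of the vectors
\[
f_+v_+\psi,\qquad\overline{f_-v_-\bar\psi},\qquad f_+v_-\bar\psi,\qquad\overline{f_-v_+\psi}
\]
is a multiple of $\psi$. An additive map that sends every $\psi$ to a multiple $c(\psi)\psi$ has $c(\psi)=c(\psi')$ for linearly independent $\psi,\psi'$. As $d\ge2$, it is a multiple of the identity, and it vanishes if it is conjugate linear. Hence
\begin{equation}\label{eq:kill}
f_+v_-=0,\qquad f_-v_+=0,
\end{equation}
and some product $f_+v_+$ or $f_-v_-$ is a nonzero multiple of $I$. In particular $\dim\cK\ge d$.

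Taking the complex conjugate of the whole model in a basis of $\cK$ preserves its statistics and exchanges the two signs. So we may assume that some $f_+v_+$ is invertible. Now let $\dim\cK<2d$. By \eqref{eq:kill},
\begin{equation}\label{eq:lowrank}
\operatorname{rank}f_-<d,\qquad\operatorname{rank}v_-<d
\end{equation}
for all $f_-$ and $v_-$.

For $\mathbf w=(w_0,\dots,w_{d-1})$ with $w_j\perp e_j$, put
\[
g(\mathbf w)=\prod_{j=0}^{d-1}\bigl(I+\ket{w_j}\bra{e_j}\bigr).
\]
Both $g$ and $g^{-1}$ are polynomials, and $g(0)=I$. Each factor is a translation conjugated by a permutation. So $\Ad g(\mathbf w)$ has a lift $K_{\mathbf w}$ with polynomial Kraus operators. Let $Q(\mathbf w)$ be one of them, and let $\xi\in\cK$.

For $y\ne0$, each of the sets $\{g(\mathbf w)y\}$ and $\{g(\mathbf w)^\da y\}$ spans $\cH$. Indeed, suppose that the $k$th coordinate of $y$ is nonzero. Both sets contain $y$. Varying $w_k$ alone shows that the span of the first contains $e_k^\perp$. Varying $w_j$ alone, for $j\ne k$, shows that the span of the second contains $e_j$.

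Consider the polynomial $y(\mathbf w)=\overline{f_-Q(\mathbf w)\xi}$. Choosing $C$ with $\kb\xi\le C\sigma_*$, we have
\[
\kb{y(\mathbf w)}\le C\,FK_{\mathbf w}\sigma_*=C\,g(\mathbf w)(\pi\sigma_*)g(\mathbf w)^\da .
\]
The polynomial $g(\mathbf w)^{-1}y(\mathbf w)$ is thus bounded, hence constant, and $y(\mathbf w)=g(\mathbf w)y(0)$. If $y(0)\ne0$, then $f_-$ has rank $d$, contrary to \eqref{eq:lowrank}. So $F_-K_0=0$.

Next consider $y(\mathbf w)=\overline{v_-^\da Q(\mathbf w)^\da\xi}$. For all $\psi$,
\[
|\ip{y(\mathbf w)}\psi|^2=|\ip\xi{Q(\mathbf w)v_-\bar\psi}|^2
\le\|\xi\|^2\Tr[K_{\mathbf w}E\kb\psi]=\|\xi\|^2\|g(\mathbf w)\psi\|^2 .
\]
The polynomial $(g(\mathbf w)^\da)^{-1}y(\mathbf w)$ is bounded, so $y(\mathbf w)=g(\mathbf w)^\da y(0)$. Again \eqref{eq:lowrank} forces $y(0)=0$, and $K_0E_-=0$.

Since $K_0$ is a lift of the identity, $K_0\cJ_a(x)K_0$ is a lift of $\cI_a(x)$. By Theorem~\ref{th:code},
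\[
\cI_a(x)=FK_0\cJ_a(x)K_0E=F_+K_0\cJ_a(x)K_0E_+ ,
\]
which is a product of CP maps. Together with the reduction to exact models, this proves the following theorem for finite schemes. The general case follows by discarding all instruments except the reference instruments and one other.

\begin{Theorem}[Complete positivity]\label{th:cp}
Let $\ep<1$. Suppose that a scheme has models of a fixed dimension $D$ with $N$-step error at most $\ep$ for arbitrarily large $N$. Then $D\ge d$. If $D<2d$, every instrument of the scheme is CP.
\end{Theorem}

\section{General realization theorem}

A scheme of CP instruments is its own model, of dimension $d$. Theorem~\ref{th:upper} supplies the other upper bounds, and Theorems~\ref{th:converse} and~\ref{th:cp} supply the lower bounds. We have therefore established our main result.

\begin{Theorem}[Realization on an unknown state space]\label{th:main}
Consider any family of DL instruments on a Hilbert space of dimension $d\ge2$ that contains the reference instruments, with any initial state, and let $0<\ep<1$.

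{\rm(i)} If all the instruments are CP, then $D(N,\ep)=d$ for all large $N$.

{\rm(ii)} If all are decomposable but not all are CP, then $D(N,\ep)=2d$ for all large $N$.

{\rm(iii)} If some instrument is not decomposable, then
\[
\frac{d-1}{32}\le\liminf_{N\to\infty}\frac{\log D(N,\ep)}{\log N}
\le\limsup_{N\to\infty}\frac{\log D(N,\ep)}{\log N}\le d-1 .
\]
In cases {\rm(i)} and {\rm(ii)}, one model of the stated dimension has zero error for every $N$.
\end{Theorem}

The transposition instrument of \cite{Oza21}, added to the reference instruments, falls under case (ii). One extra qubit realizes it exactly, while the error of the best $(2d-1)$-level model tends to one. For $d=2$ every positive map is decomposable \cite{Sto63}, so case (iii) does not occur. For $d=3$, Choi's map
\[
\Phi(\rho)=\frac12\begin{pmatrix}
\rho_{00}+\rho_{22}&-\rho_{01}&-\rho_{02}\\
-\rho_{10}&\rho_{11}+\rho_{00}&-\rho_{12}\\
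-\rho_{20}&-\rho_{21}&\rho_{22}+\rho_{11}
\end{pmatrix}
\]
is positive, trace-preserving, and indecomposable \cite{Cho80}. Adding it to the reference instruments gives
\[
N^{1/16-o(1)}\le D(N,\ep)\le(12N/\ep)^2 .
\]

The theorem can also be read axiomatically. The mixing law of \cite{Oza21} assigns a DL instrument to each apparatus. In place of extendability to composite systems, consider the following requirement, which refers only to recorded outcomes.
\bigskip

\textbf{Axiom F (Finite memory).}
\emph{There are a number $D$ and an error $\ep<1$ such that, for every $N$, the statistics of $N$ successive uses of the apparatuses are reproduced within $\ep$ by indirect measurements on some quantum system with at most $D$ levels.}
\bigskip

When the reference instruments are available, Axiom F holds if and only if every instrument is decomposable. It holds with $D<2d$ if and only if every instrument is completely positive. The first equivalence remains true if $D$ is allowed to grow as $N^{\alpha(d-1)}$ for any fixed $\alpha<1/32$.

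We have not determined the exact exponent in case (iii), nor whether it depends on the instrument. The upper bound there comes from a classical device. Quantum memory can therefore reduce the asymptotic cost, counted in bits or qubits, by a factor of at most $32$.

\end{document}
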